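\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\br}{\mathbf{r}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

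\begin{document}

\title{Affine Normals in Arbitrary Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the equiaffine rigging problem for nondegenerate submanifolds
of any dimension and codimension. Every submanifold of $\R^n$ with
constant osculating ranks and semistable fundamental forms is given an
affinely invariant transversal bundle whose induced connection
preserves the affine volume. This extends the Blaschke normal, and no
further regularity assumption is needed. For generic osculating ranks
we show that semistability cannot be weakened. We also construct a
projective normalization, the exceptions being those fundamental forms
which degenerate to a product with a Hermitian symmetric factor.
\end{abstract}

\maketitle

\section*{Introduction.}

A hypersurface of affine space is called nondegenerate if its second
fundamental form is a nondegenerate quadratic form. It then carries an
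invariant volume element, and there is exactly one transversal line
field, the Blaschke normal, whose induced connection preserves this
volume. Affine hypersurface theory is built on this construction
\cite{NS}. For curves, the same role is played by the affine arclength
and the derivatives of the curve with respect to it.

The search for an invariant transversal bundle in the intermediate
dimensions is known as the rigging, or normalization, problem. It goes
back to the work of Burstin and Mayer \cite{BM} on surfaces in $\R^4$.
Its affine and projective versions were studied, under various
regularity assumptions, by Weise \cite{Wei}, Klingenberg \cite{Kl1},
\cite{Kl2}, Shveikin \cite{Sh}, Ostianu \cite{Os}, Wilkinson
\cite{Wil}, Wiehe \cite{Wie} and others. One wants the resulting
structure to be equiaffine, that is, one wants the induced connection
to preserve the invariant volume. Even for surfaces in $\R^4$ the early
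constructions lack this property, and an equiaffine one was found by
Nomizu and Vrancken \cite{NV}. More recently, Doubrov, Machida and
Morimoto \cite{DMM} developed a general theory for submanifolds whose
fundamental forms have the same algebraic type at all points.

In most dimensions, however, the fundamental forms have moduli, and
their symmetry group jumps from point to point. The volume element was
constructed in this generality by Gressman \cite{Gr1}. He attached to a
submanifold an affine curvature tensor, and obtained a measure whose
density is positive exactly where that tensor is semistable in the
sense of geometric invariant theory. Semistability is thus the general
form of nondegeneracy. To our knowledge, it has not been known whether
every submanifold which is nondegenerate in this sense has an affine
normal.

In this paper we prove that it does (Theorem \ref{main}). The dimension,
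the codimension and the ranks of the osculating spaces are arbitrary,
provided that these ranks are constant. If the derivatives of order at
most $s$ span the ambient space, then the connection is a rational
function of the derivatives of order at most $s+1$, and it has no pole
at any nondegenerate point. The formula involves some choices, which
are made once for each list of osculating ranks. For hypersurfaces and
for curves these choices have no effect, and we recover the classical
constructions.

The result is global for most submanifolds. If $d\geq 2$ is fixed and
$n$ lies outside a set of density zero, then a generic map of any
$d$-manifold into $\R^n$ is nondegenerate at every point (Proposition
\ref{generic}). It is also sharp: for generic osculating ranks, no
weaker condition on the fundamental forms allows an invariant volume
(Proposition \ref{sharp}). In projective space we obtain a
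normalization of the same order, except when the fundamental forms
degenerate to those of a Segre product with a Hermitian symmetric
factor (Theorem \ref{proj}). For such products no normalization exists.

Our construction runs as follows. To each torsion-free connection we
associate a tensor which records the subleading Taylor coefficients of
the ambient affine functions in normal coordinates. We then single out
a connection by requiring one component of this tensor to vanish.
Normalizations of this kind go back to Cartan. Kamada and Nayatani
\cite{KN} carried one out for quaternionic CR structures, whose
algebraic type also varies, and there an additional definiteness
assumption makes the linear system solvable. Our main point is that for
submanifolds no additional assumption is necessary. The kernel of the
linear system consists of quadratic vector fields preserving the
fundamental forms, and we show that semistability excludes these. The
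component to be annihilated is then defined on the whole semistable
locus by complete reducibility and an invariant partition of unity.

In \S 1 we define nondegeneracy and the affine volume, and \S 2 contains
examples. The affine and projective normals are constructed in \S 3,
using two algebraic lemmas which are proved in \S 4. In \S 5 we compare
our hypothesis with those of other theories and prove its sharpness.
Two propositions stated in \S 1 are proved in the Appendix.

Throughout, manifolds and maps are smooth and $1\leq d<n$. The letter
$T$ denotes a real or complex vector space of dimension $d$, with
coordinates $y_1,\dots,y_d$. We write $S^j$ for the space of homogeneous
polynomials of degree $j$ on $T$, and $\partial_v$ for the derivative
along $v\in T$.

\section{Fundamental forms and nondegeneracy}

We first recall the fundamental forms (cf.~\cite{GH}). Let
$f\colon M\to\R^n$ be an immersion of a $d$-manifold, and let $L$ be the
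space of affine functions on $\R^n$. For $q\in M$, let $L^j_q$ consist of
those $u\in L$ for which $u\circ f$ vanishes to order at least $j$ at
$q$. Taking the Taylor term of degree $j$ identifies $L^j_q/L^{j+1}_q$
with a subspace
$$
W_j(q)\subset S^j,\qquad T=T_qM,
$$
called the $j$-th {\em fundamental form}. The {\em osculating space}
$F_j(q)\subset\R^n$ is spanned by the derivatives of $f$ at $q$ of orders
$1,\dots,j$. Its annihilator in $(\R^n)^*\cong L^1_q$ is $L^{j+1}_q$.

\begin{Definition}
Let $\br=(r_1,\dots,r_s)$ be positive integers with $r_1=d$ and
$\sum r_j=n$. We say that $f$ is {\em of type $\br$} if
$\dim W_j(q)=r_j$ for all $q$ and $1\leq j\leq s$. The type is
{\em generic} if $r_j=\dim S^j$ for $j<s$ and $r_s\leq\dim S^s$.
\end{Definition}

There is exactly one generic type for each pair $(d,n)$. For any type we
have $s\geq2$ and $L^{s+1}_q=0$. We put $Q=\sum jr_j$, so that $Q>d$.

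By a {\em system} of type $\br$ we mean a graded space of polynomials
$W=\bigoplus_{j=0}^sW_j$ on $T$ which is preserved by all $\partial_v$,
and satisfies $W_0=S^0$ and $\dim W_j=r_j$ for $j\geq 1$. In particular
$W_1=S^1$. We set $W_{s+1}=0$. These are the symbol systems of Fu and
Hwang \cite{FH}. The following fact is due to Cartan, and a proof is
included in the Appendix.

\begin{Proposition}\label{cartan}
If $f$ is of type $\br$, then $W(q)=\bigoplus_jW_j(q)$ is a system for
every $q\in M$.
\end{Proposition}

A {\em Pl\"ucker vector} of a system $W$ is a nonzero element of the line
$$
\bigotimes_{j=1}^s\Lambda^{r_j}W_j\ \subset\
V:=\bigotimes_{j=1}^s\Lambda^{r_j}S^j.
$$
In this way the systems of type $\br$ on $\C^d$ form a closed subvariety
$\cH$ of $\mathbb{P}(V)$. It is defined over $\R$ and invariant under
$GL_d(\C)$, and it may be singular or reducible.

The volume form of $\R^n$ distinguishes a Pl\"ucker vector $\cA_q$ of
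$W(q)$. Take a basis of $(\R^n)^*$ of determinant one whose successive
groups of $r_1,\dots,r_s$ elements represent bases of
$W_1(q),\dots,W_s(q)$, and let $\cA_q$ be the tensor product of the wedge
products of these bases. In local coordinates its components are the
determinants
\begin{equation}\label{components}
\det\bigl(\partial^{\beta_1}f/\beta_1!,\dots,
\partial^{\beta_n}f/\beta_n!\bigr)(q),
\end{equation}
where exactly $r_j$ of the multi-indices have order $j$. Indeed, in the
chosen basis these matrices are block triangular. For the generic type,
$\cA$ is Gressman's {\em affine curvature tensor} \cite{Gr1}, up to
normalization. Measures for other osculating ranks are discussed in
\cite[\S7]{Gr2}.

We shall use the following facts about the action of $SL_d(\C)$ on $V$.
\begin{enumerate}
\item[(G1)] The ring of invariant polynomials is finitely generated and
separates disjoint closed invariant subvarieties. Every orbit closure
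contains a unique closed orbit \cite{MFK}.
\item[(G2)] A vector with closed orbit has reductive stabilizer \cite{Ma}.
\item[(G3)] If $\langle YA,A\rangle=0$ for all
$Y\in\mathfrak{sl}_d(\C)$, the hermitian product being $U(d)$-invariant,
then the orbit of $A$ is closed \cite{KeN}.
\item[(G4)] Unless $A$ has closed orbit and finite stabilizer, there is a
nontrivial one-parameter subgroup $\gamma$ for which
$\lim_{t\to0}\gamma(t)A$ exists \cite{MFK}. If $A$ is real and its orbit
closure contains $0$, then $\gamma$ can be taken real and with limit $0$
\cite{Ke}.
\end{enumerate}

\begin{Definition}
A system with Pl\"ucker vector $A$ is {\em semistable} if $0$ is not in
the closure of $SL_d(\C)A$. It is {\em polystable} if this orbit is
closed, and {\em stable} if moreover the stabilizer is finite. An
immersion of type $\br$ is {\em nondegenerate} if $W(q)$ is semistable
for every $q$.
\end{Definition}

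Let $Z\subset V$ be a closed invariant algebraic cone which contains $0$
and is defined over $\R$. Take real homogeneous generators of the ideal
of invariants vanishing on $Z$, and raise them to suitable powers. By
(G1), we obtain real invariants $\varphi_1,\dots,\varphi_m$ of a common
degree $e>0$ such that
\begin{equation}\label{phi}
\varphi_1(A)=\dots=\varphi_m(A)=0\quad\Longleftrightarrow\quad
\overline{SL_d(\C)A}\cap Z\neq\emptyset.
\end{equation}
They satisfy $\varphi_i(g^*A)=(\det g)^{eQ/d}\varphi_i(A)$ for
$g\in GL_d(\C)$.

We fix such invariants for $Z=\{0\}$. On a nondegenerate immersion, the
expression
\begin{equation}\label{volume}
\mu=\Phi(\cA)\,|dy_1\cdots dy_d|,\qquad
\Phi=\Bigl(\sum_i\varphi_i^2\Bigr)^{d/(2eQ)},
\end{equation}
is independent of the local coordinates and defines a smooth positive
density. We call it the {\em affine volume}; it is a smooth counterpart
of Gressman's measure. An affine transformation of $\R^n$ with
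determinant $c$ multiplies $\mu$ by the constant $|c|^{d/Q}$.

The next proposition shows that nondegenerate immersions are abundant.
Part (i) is due to Gressman \cite{Gr1}. Both parts are proved in the
Appendix.

\begin{Proposition}\label{generic}
Let $\br$ be the generic type for $(d,n)$.
\begin{enumerate}
\item[(i)] The semistable systems are dense among the real systems of
type $\br$.
\item[(ii)] Suppose that $8d\leq r_s\leq\dim S^s-8d$. For any
$d$-manifold $M$, the immersions of type $\br$ with $W(q)$ stable for
all $q$ form an open dense subset of $C^\infty(M,\R^n)$ in the Whitney
topology.
\end{enumerate}
\end{Proposition}

For each $s$, the assumption in (ii) excludes at most $16d$ of the
$\dim S^s$ corresponding values of $n$. For fixed $d\geq2$, the excluded
values therefore have density zero.

\section{Models and examples}

\subsection{Models}
Let $W$ be a real system with real Pl\"ucker vector $A$. Choose bases of
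$W_1,\dots,W_s$ whose product is $A$, and use them as the components of
a polynomial map $f_A\colon\R^d\to\R^n$. We call $f_A$ a {\em model} of
$W$. It is determined by $A$ up to an element of $SL_n(\R)$. The
translations of $\R^d$ preserve $W$ and act on it unipotently, so they
are induced by unimodular affine transformations of $\R^n$. Hence $f_A$
is of type $\br$, with $W(q)=W$ and $\cA_q=A$ for all $q$.

\subsection{Examples}
\begin{Example}\label{classical}
For a hypersurface, $\br=(d,1)$ and $\cA$ is the second fundamental form
$h$ tensored with a volume form. The invariants are polynomials in
$\det h$, so $\mu$ is a constant multiple of Blaschke's volume
$|\det h|^{1/(d+2)}|dy|$. For a curve, $\br=(1,\dots,1)$ and $\mu$ is a
constant multiple of the affine arclength
$|\det(f',\dots,f^{(n)})|^{2/(n(n+1))}|dy|$.
\end{Example}

\begin{Example}
For a surface in $\R^4$ of type $(2,2)$, the space $W_2$ is a pencil of
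binary quadrics, and the invariants are polynomials in its resultant.
Our nondegeneracy is then the one used in \cite{BM} and \cite{NV}.
\end{Example}

\begin{Example}\label{free}
If $r_j=\dim S^j$ for all $j\leq s$, then $\dim V=1$ and every immersion
of this type is nondegenerate. The isotropy group of the model contains
$SL_d(\R)$. For $d\geq2$ there is therefore no invariant metric, of any
signature.
\end{Example}

\begin{Example}\label{cross}
Consider $f(x,z)=(x,z,x\times z)\in\R^9$, where $x,z\in\R^3$. This is a
model of the generic type $(6,3)$. Its system is preserved by
$SU(2)\times SU(3)$, which acts irreducibly on $\C^6$. The functional
$Y\mapsto\langle YA,A\rangle$ is thus a multiple of the trace, and $f$
is nondegenerate by (G3). Nevertheless, every nonzero quadric in $W_2$
has rank four, so the determinant vanishes identically on $W_2$.
\end{Example}

\section{Canonical connection}

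Let us first recall why the Blaschke normal exists. If a transversal
vector field of a hypersurface is changed by a tangent field $v$, then
the induced connection changes by $-h\otimes v$, and the one-form
$\nabla\mu/\mu$ changes by $h(v,\cdot)$. Since $h$ is nondegenerate,
exactly one $v$ makes $\mu$ parallel. In general, the induced connection
depends on $dr_2$ parameters at each point, while $\nabla\mu=0$ gives
only $d$ equations. We need a tensor which supplies the remaining ones.

Let $f$ be a nondegenerate immersion of type $\br$, and let $\nabla$ be
any torsion-free connection on $M$. For $u\in L$ and $q\in M$, denote by
$u^{[j]}\in S^j$ the Taylor term of degree $j$ of $u\circ f\circ\exp_q$.
For $1\leq j\leq s$, define
$$
C_j^\nabla\colon W_j(q)\to S^{j+1}/W_{j+1}(q),\qquad
u^{[j]}\mapsto u^{[j+1]}\bmod W_{j+1}(q)\quad(u\in L^j_q).
$$
This is well defined, because $u^{[j]}=0$ implies $u\in L_q^{j+1}$ and
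hence $u^{[j+1]}\in W_{j+1}(q)$. Put
$C^\nabla=(C_1^\nabla,\dots,C_s^\nabla)$, and define a one-form
$\tau^\nabla$ by $\nabla\mu=\tau^\nabla\otimes\mu$.

Let $\cX=S^2\otimes T$ be the space of quadratic vector fields on $T$.
For a system $W$, we set
$$
\cC=\bigoplus_{j=1}^s\Hom(W_j,S^{j+1}/W_{j+1}),\qquad
\cB=\Hom(S^1,S^2/W_2)\oplus S^1,
$$
and define $\delta=(\delta_1,\dots,\delta_s)\colon\cX\to\cC$ and
$\alpha\colon\cX\to\cB$ by
$$
(\delta_jX)(w)=Xw\bmod W_{j+1},\qquad\alpha X=(\delta_1X,\dv X).
$$
A symmetric $(1,2)$-tensor $B$ will be identified with the vector field
$X_B=-\frac12\sum B^k_{il}\,y_iy_l\,\partial_k\in\cX$.

\begin{Proposition}\label{change}
At each point of $M$ we have
$$
C^{\nabla+B}=C^\nabla+\delta X_B,\qquad
\tau^{\nabla+B}=\tau^\nabla+\dv X_B.
$$
\end{Proposition}

\begin{proof}
Take coordinates centred at $q$, and let $\Gamma$ denote the Christoffel
symbols at $q$. Then $\exp_q(y)=y-\frac12\Gamma(y,y)+O(|y|^3)$. If
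$u\circ f=w+w'+\cdots$ with $w\in S^j$ and $w'\in S^{j+1}$, it follows
that
\begin{equation}\label{taylor}
u^{[j+1]}=w'+X_\Gamma w.
\end{equation}
This gives the first formula. The second follows from
$\tau^\nabla_l=\partial_l\log\Phi(\cA)-\sum_k\Gamma^k_{kl}$.
\end{proof}

The construction rests on the following lemma, which is proved in \S 4.

\begin{Lemma}\label{key}
Let $W$ be a semistable complex system. Then $\alpha$ is surjective and
$\delta$ is injective.
\end{Lemma}

Consequently $K=\ker\alpha$ is a vector bundle over the semistable part
of $\cH$, and $\delta$ embeds it in the bundle $\cC$. We need an
equivariant projection onto its image. The stabilizer of $W$ need not be
reductive, and its dimension varies with $W$, so we construct the
projection for all $W$ at once.

\begin{Lemma}\label{split}
Let $\varphi_1,\dots,\varphi_m$ be real homogeneous invariants of the
same positive degree, and let $\cU\subset\cH$ be the set where they do
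not all vanish. Let $\iota\colon E\to E'$ be a fibrewise injective
morphism of $GL_d(\C)$-equivariant algebraic vector bundles on $\cU$,
all defined over $\R$. Then, over the real points of $\cU$, the map
$\iota$ has a $GL_d(\R)$-equivariant left inverse which is given near
each point by rational functions with nonvanishing denominators.
\end{Lemma}

\begin{proof}
The set $\cU_i=\{\varphi_i\neq0\}\subset\cH$ is affine and invariant.
Composition with $\iota$ is a surjective bundle map
$\Hom(E',E)\to\Hom(E,E)$, so it is surjective on regular sections over
$\cU_i$. These spaces of sections are rational $GL_d(\C)$-modules, hence
completely reducible. The identity therefore lifts to an invariant
section $P_i$, with $P_i\iota=\mathrm{id}$. Averaging $P_i$ with its
complex conjugate, we may assume that it is real.

If $k$ is large, then for all $i,l$ the section
$(\varphi_i/\varphi_l)^{2k}P_i$ extends regularly from $\cU_i\cap\cU_l$
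to $\cU_l$, and the extension vanishes where $\varphi_i=0$. Put
$$
P=\sum_i\frac{\varphi_i^{2k}}{\varphi_1^{2k}+\dots+\varphi_m^{2k}}\,P_i.
$$
The denominator does not vanish at real points of $\cU$. The
coefficients are invariant and have sum one, so $P$ is as required.
\end{proof}

We apply the lemma on the semistable locus to $\delta\colon K\to\cC$ and
to the inclusions $W_j\subset S^j$. We fix the resulting left inverses
$$
P\colon\cC\to K,\qquad\pi_j\colon S^j\to W_j
$$
once and for all. Like the $\varphi_i$, they depend only on the type
$\br$. By equivariance, they define smooth bundle maps on every
nondegenerate immersion of this type, independently of any frame.

\begin{Theorem}\label{main}
Let $f\colon M\to\R^n$ be a nondegenerate immersion of any type
$\br=(r_1,\dots,r_s)$. There is a unique torsion-free connection
$\nabla$ on $M$ such that
\begin{equation}\label{normal}
C_1^\nabla=0,\qquad\nabla\mu=0,\qquad P(C^\nabla)=0.
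\end{equation}
It is smooth, and it determines smooth subbundles $N_2,\dots,N_s$ of
$M\times\R^n$ with the following properties.
\begin{enumerate}
\item[(i)] $F_j=f_*TM\oplus N_2\oplus\dots\oplus N_j$ for
$2\leq j\leq s$. In particular, $N=N_2\oplus\dots\oplus N_s$ is a
transversal bundle.
\item[(ii)] The connection induced by $N$ is $\nabla$. Thus $N$ is
equiaffine.
\item[(iii)] The assignment $f\mapsto(\nabla,N_2,\dots,N_s)$ commutes
with reparametrizations and with all affine transformations of $\R^n$.
\item[(iv)] At each point, $\nabla$ depends only on the $(s+1)$-jet of
$f$, and $N_j$ only on the $(s+j-1)$-jet. The dependence is locally
given by rational functions with nonvanishing denominators.
\end{enumerate}
\end{Theorem}

We call $\nabla$ the {\em canonical connection} and $N$ the
{\em affine normal bundle}.

\begin{proof}
Let $\nabla^0$ be the flat connection of a coordinate chart, and write
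$\nabla=\nabla^0+B$. By Proposition \ref{change}, the conditions
\eqref{normal} read
\begin{equation}\label{linear}
\alpha X_B=-(C_1^{\nabla^0},\tau^{\nabla^0}),\qquad
P\delta X_B=-PC^{\nabla^0}.
\end{equation}
The map $(\alpha,P\delta)\colon\cX\to\cB\oplus K$ is injective, since
$P\delta$ is the identity on $K=\ker\alpha$. Both sides have the same
dimension, since $\alpha$ is surjective. Hence \eqref{linear} has a
unique solution at every point, and the local solutions agree on
overlaps.

The data $W(q)$ and $C^{\nabla^0}$ are obtained from the $(s+1)$-jet of
$f$ by taking kernels, images and inverses of linear maps of constant
rank. By \eqref{components} and \eqref{volume}, the form
$\tau^{\nabla^0}=d\log\Phi(\cA)$ is rational in the same jet, with
denominator $\sum\varphi_i(\cA)^2$. Cramer's rule now shows that
$\nabla$ is smooth and satisfies (iv).

Next, consider the linear map
\begin{equation}\label{theta}
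L^1_q\to\bigoplus_{j=1}^sW_j(q),\qquad
u\mapsto(\pi_1u^{[1]},\dots,\pi_su^{[s]}).
\end{equation}
If $u\in L^j_q$, then $\pi_ju^{[j]}=u^{[j]}$. By induction, the first $j$
components vanish exactly when $u\in L^{j+1}_q$. In particular,
\eqref{theta} is an isomorphism. Let $\R^n=N_1\oplus\dots\oplus N_s$ be
the dual decomposition, so that the annihilator of $N_j$ is
$\{u\in L^1_q\mid\pi_ju^{[j]}=0\}$. Then $N_1\oplus\dots\oplus N_j$ has
annihilator $L^{j+1}_q$, which proves (i). The polynomial $j!\,u^{[j]}$
is the symmetrization of $\nabla^j(u\circ f)$, and involves at most
$j-2$ derivatives of the Christoffel symbols. This proves the smoothness
of $N_j$ and the rest of (iv).

Since $C_1^\nabla=0$, we have $u^{[2]}\in W_2(q)$ for every $u\in L^1_q$.
If $u$ annihilates $N_2$, then $u^{[2]}=\pi_2u^{[2]}=0$, that is, the
Hessian of $u\circ f$ vanishes at $q$. Therefore
$$
\xi(\eta f)-f_*(\nabla_\xi\eta)\in N_2
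$$
for all vector fields $\xi,\eta$ on $M$. This is (ii).

No coordinates enter \eqref{normal} or \eqref{theta}. An affine
transformation of $\R^n$ leaves the space of functions $u\circ f$
unchanged and multiplies $\mu$ by a constant. This proves (iii).
\end{proof}

\begin{Remark}
We have $\dim K=d(r_2-1)$. For hypersurfaces and curves, $K=0$ and the
last condition in \eqref{normal} is empty. By Example \ref{classical},
$N$ is then the Blaschke normal in the first case. In the second case,
$N_j$ is spanned by the $j$-th derivative with respect to affine
arclength. We make no claim that the rule is independent of the choices
of $\varphi_i$, $P$ and $\pi_j$ for other types.
\end{Remark}

We now turn to an immersion $f\colon M\to\R P^n$. Here
$L=(\R^{n+1})^*$ is regarded as a space of sections of the line bundle
$\mathcal{E}=f^*\mathcal{O}(1)$. The leading terms form subspaces
$W_j(q)\otimes\mathcal{E}_q$, where $W(q)$ is the system computed in any
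affine chart. We extend $\delta$ to
$$
\widehat\delta\colon\cX\oplus S^1\to\cC,\qquad
\widehat\delta_j(X,\lambda)(w)=Xw+\lambda w\bmod W_{j+1}.
$$
This map can have a kernel even when $W$ is semistable.

Let $\fs=\fs_{-1}\oplus\fs_0\oplus\fs_1$ be a graded complex simple Lie
algebra with $\fs_1\neq0$. Let $U$ be a nontrivial finite-dimensional
irreducible module containing a line $\C\varepsilon$ which is preserved
by $\fs_0\oplus\fs_1$. The polynomials
\begin{equation}\label{symmetric}
y\in\fs_{-1}\mapsto\langle\xi,e^{-y}\varepsilon\rangle,\qquad\xi\in U^*,
\end{equation}
form a system, which we call {\em symmetric}. It consists of the
fundamental forms of the orbit of $[\varepsilon]$ in $\mathbb{P}(U)$,
which is an irreducible compact Hermitian symmetric space.

\begin{Definition}
A system $W$ has a {\em symmetric factor} if, over $\C$, we can write
$T=T'\oplus T''$ and $W=W'\otimes W''$, where $W'$ is a symmetric system
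on $T'$ and $W''$ is a space of polynomials on $T''$. We allow $T''=0$.
A semistable system is {\em exceptional} if the closed orbit in the
orbit closure of its Pl\"ucker vector belongs to systems with a
symmetric factor.
\end{Definition}

The next lemma is also proved in \S 4.

\begin{Lemma}\label{keyproj}
If $W$ has a symmetric factor, then $\widehat\delta$ is not injective.
The converse holds if $W$ is polystable. If $W$ is stable and $d\geq2$,
then $\widehat\delta$ is injective.
\end{Lemma}

\begin{Theorem}\label{proj}
Let $f\colon M\to\R P^n$ be an immersion of type $\br$ such that every
$W(q)$ is semistable and not exceptional. One can assign to $f$ a
torsion-free connection on $M$, a connection on $\mathcal{E}$, and a
smooth splitting $M\times\R^{n+1}=N_0\oplus\dots\oplus N_s$ of the
osculating flag. The connections are smooth and depend only on the
$(s+1)$-jet of $f$, and the assignment commutes with reparametrizations
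and projective transformations.

On the other hand, if a real system has a symmetric factor, then no
connection on its model is invariant under the local projective
symmetries.
\end{Theorem}

\begin{proof}
Let $Z$ be the cone, including $0$, over the closed set of $W\in\cH$ for
which $\widehat\delta$ is not injective. Choose invariants as in
\eqref{phi}. An orbit closure meets $Z$ exactly when its closed orbit
lies in $Z$. By Lemma \ref{keyproj}, the set $\cU$ of Lemma \ref{split}
is therefore the set of semistable systems which are not exceptional,
and $\widehat\delta$ is injective there. Since $\widehat\delta_1$ is
surjective, $\widehat K=\ker\widehat\delta_1$ is a vector bundle. Lemma
\ref{split} gives a left inverse $\widehat P$ of
$\widehat\delta|_{\widehat K}$.

Given a torsion-free connection on $M$ and a connection on
$\mathcal{E}$, trivialize $\mathcal{E}$ by parallel transport along the
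geodesics from $q$, and define $u^{[j]}$ and $C$ as before. Adding a
one-form $\lambda$ to the connection on $\mathcal{E}$ multiplies the
function representing $u$ by $1+\lambda_q(y)+O(|y|^2)$. Together with
\eqref{taylor}, this shows that a change $(B,\lambda)$ of the two
connections changes $C$ by $\widehat\delta(X_B,\lambda)$. The map
$(\widehat\delta_1,\widehat P\widehat\delta)$ is an isomorphism, so
exactly one pair of connections satisfies $C_1=0$ and $\widehat PC=0$.
The splitting is dual to the isomorphism
$u\mapsto(\pi_ju^{[j]})_{0\leq j\leq s}$ from $L$ to
$W(q)\otimes\mathcal{E}_q$. Smoothness, order and invariance follow as
in Theorem \ref{main}.

Now let $W$ be a real system with a symmetric factor. Then
$\ker\widehat\delta$ contains a real element $(X,\lambda)\neq0$. We have
$X\neq0$, since $\lambda W_s=0$ forces $\lambda=0$. The operator
$X+\lambda$ preserves $W$. It generates projective transformations of
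$\mathbb{P}(W^*)$ which preserve the germ of the model at $0$ and induce
on it the local flow of $X$. This flow is nontrivial and has the same
$1$-jet at $0$ as the identity. Hence it preserves no connection.
\end{proof}

In classical language, $\mathbb{P}(N_0\oplus N_2\oplus\dots\oplus N_s)$
and $\mathbb{P}(N_1)$ are normals of the first and second kind. By Lemma
\ref{keyproj}, both theorems apply on the whole of $M$ to the generic
maps of Proposition \ref{generic} (ii).

\section{Proof of Lemmas \ref{key} and \ref{keyproj}}

In this section everything is complex. For a system $W$, let $\fg$ be
the Lie algebra of those operators $Y+\psi$ which preserve $W$, where
$Y$ is a polynomial vector field and $\psi$ is a polynomial. Let
$\fa\subset\fg$ be the subalgebra defined by $\psi=0$. An operator
$Y+\psi$ which annihilates $W_0\oplus W_1$ is zero, so both algebras are
finite-dimensional. Both contain the Euler field
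$H=\sum y_i\partial_i$, and are graded by the eigenvalues of
$\operatorname{ad}H$, which are integers $\geq-1$. We have
$$
\fa_{-1}=\fg_{-1}=T,\qquad\fg_0=\fa_0\oplus\C,\qquad
\fa_1=\ker\delta,\qquad\fg_1=\ker\widehat\delta,
$$
and $\fa_0$ is the stabilizer of $W$ in $\mathfrak{gl}(T)$.

Let $\fl$ be either $\fa$ or $\fg$, and let $\fr$ be its radical. A
completely reducible group of automorphisms of a Lie algebra preserves
some Levi subalgebra \cite{Mo}. Applying this to the group
$\{t^{\operatorname{ad}H}\}$, we obtain a graded Levi decomposition
$\fl=\fs\oplus\fr$. Arguments like the following are familiar for
transitive graded Lie algebras (cf.~\cite{MN}).

\begin{Lemma}\label{radical}
If $W$ is polystable, then $[\fl_1,\fr_{-1}]=0$ and $\fl_1=\fs_1$.
\end{Lemma}

\begin{proof}
Let $A$ be a Pl\"ucker vector of $W$. An element of
$\fa_0\cap\mathfrak{sl}(T)$ multiplies $A$ by a scalar. This scalar is
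zero, because some homogeneous invariant of positive degree is nonzero
at $A$. Thus $\fa_0$ is the sum of $\C H$ and the Lie algebra of the
stabilizer of $A$ in $SL(T)$. By (G2), the faithful $\fl_0$-module
$W_0\oplus W_1$ is completely reducible.

The graded ideal $\fn=[\fl,\fr]$ acts by nilpotent operators in every
finite-dimensional representation of $\fl$ \cite[\S5.3]{Bo}. So $\fn_0$
is an ideal of $\fl_0$ which acts nilpotently on $W_0\oplus W_1$. In each
irreducible summand, the vectors annihilated by $\fn_0$ form a
submodule, which is nonzero by Engel's theorem. Hence $\fn_0=0$.

It follows that $[\fl_1,\fr_{-1}]=0$ and $[T,\fr_1]=0$. An operator
commuting with all $\partial_v$ has constant coefficients, and if it has
degree one it must vanish. Thus $\fr_1=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
The map $\delta_1$ is the projection
$\Hom(S^1,S^2)\to\Hom(S^1,S^2/W_2)$. It is surjective, and its kernel is
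spanned by the fields $w\partial_v$ with $w\in W_2$ and $v\in T$. To
prove that $\alpha$ is surjective, we must show that the linear forms
$\dv(w\partial_v)=\partial_vw$ span $S^1$.

If they do not, we can choose coordinates so that
$\partial_1\partial_vw=0$ for all such $v$ and $w$. Then
$\partial_1W_2=0$. For $w\in W_j$ with $j\geq2$, all derivatives of $w$
of order $j-2$ lie in $W_2$, and therefore $\partial_1w=0$. So
$W_2,\dots,W_s$ do not involve $y_1$, and in particular $d\geq2$. The
unimodular substitution $y\mapsto(t^{1-d}y_1,ty_2,\dots,ty_d)$
multiplies the Pl\"ucker vector by $t^{Q-d}$. Since $Q>d$, this
contradicts semistability.

The systems for which $\delta$ is not injective form a closed invariant
subset of $\cH$. If this subset contains a semistable system, then by
(G1) it contains a polystable one. We may thus assume that $W$ is
polystable, and apply Lemma \ref{radical} with $\fl=\fa$.

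Suppose that $\fa_1=\fs_1$ is nonzero. The Killing form of $\fs$ pairs
$\fs_p$ with $\fs_{-p}$, so $\fs$ contains some $\partial_v\neq0$. The
constant polynomial $1$ then lies in $\partial_vW_1\subset\fs W$. It is
also annihilated by $\fs$, which consists of vector fields. But Weyl's
theorem on complete reducibility gives $W=W^{\fs}\oplus\fs W$, a
contradiction. Hence $\ker\delta=\fa_1=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{keyproj}]
The polynomials \eqref{symmetric} are the sections of a homogeneous line
bundle, written in its standard trivialization over the open cell. The
simple Lie algebra acts faithfully on them by first order operators, and
its part of degree one acts by operators of degree one. These operators
also preserve any product $W'\otimes W''$. This proves the first
assertion.

Suppose that $W$ is polystable and $\fg_1\neq0$, and take $\fl=\fg$. The
simple ideals of $\fs$ are preserved by derivations, hence graded. By
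Lemma \ref{radical}, one of them, say $\fs'$, has $\fs'_1\neq0$. Duality
under the Killing form gives
$\fs'=\fs'_{-1}\oplus\fs'_0\oplus\fs'_1$, and by simplicity $\fs'$ is
generated by $\fs'_{\pm1}$. Let $T'=\fs'_{-1}$, and let $T''$ be the sum
of $\fr_{-1}$ and the parts of degree $-1$ of the other simple ideals.
Then $T=T'\oplus T''$. Since $T$ is abelian and $[\fg_1,\fr_{-1}]=0$, the
algebra $\fs'$ commutes with $T''$.

Let $\varepsilon\in W^*$ be evaluation at $0$. The line $\C\varepsilon$
is preserved by the parabolic subalgebra $\fs'_0\oplus\fs'_1$. It
therefore generates an irreducible $\fs'$-module $U$, which is
nontrivial because $T'\varepsilon\neq0$. A polynomial is determined by
its derivatives at $0$, so
$$
W^*=\operatorname{Sym}(T)\,\varepsilon=\operatorname{Sym}(T'')\,U.
$$
Thus $W^*$ is a sum of copies of $U$, and $W^*=U\otimes U''$ with
$U''=\Hom_{\fs'}(U,W^*)$. Here $T''$ acts on the second factor, and
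$\varepsilon$ corresponds to $\varepsilon\otimes b$, where $b$ is the
inclusion of $U$. For $w\in W=U^*\otimes U''^*$, Taylor's formula gives
$$
w(y'+y'')=\langle w,\ e^{-y'}\varepsilon\otimes e^{-y''}b\rangle,
\qquad y'\in T',\ y''\in T''.
$$
Hence $W=W'\otimes W''$, with $W'$ as in \eqref{symmetric}.

Finally, let $W$ be stable, so that $\fa_0=\C H$. If
$X+\lambda\in\fg_1$, then $[\partial_v,X]=c(v)H$ for some linear form
$c$. Taking a second bracket gives $c(v)v'=c(v')v$ for all $v,v'\in T$.
If $d\geq2$, this forces $c=0$. Then $X=0$, and $\lambda W_s=0$ gives
$\lambda=0$.
\end{proof}

\section{Comparison to other regularity conditions}

The constructions of \cite{BM} and \cite{NV} start from an invariant
metric, as Blaschke's does. Example \ref{free} shows that no such metric
exists in general. Example \ref{cross} shows that one cannot start from
the determinants of the second fundamental quadrics either. The method
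of moving frames \cite{FO} applies where the group acts locally freely
on jets, and so it omits points with continuous isotropy. The theory of
\cite{DMM} gives complete systems of invariants, but assumes that all
$W(q)$ lie in one $GL_d(\R)$-orbit. For the generic type, these orbits
have codimension at least $r_s(\dim S^s-r_s)-d^2+1$.

We do not try to match the regularity assumptions of the other works
cited in the Introduction one by one. Instead we prove a general
statement for the generic type. If an equiaffine theory has an algebraic
volume, and its regularity assumption is a condition on the fundamental
forms, then all its regular submanifolds are covered by Theorem
\ref{main}.

By an {\em algebraic volume} we mean a density $|R|^{1/p}|dy|$, where $p$
is a positive integer and $R$ is a rational function of a finite jet at
$0$ of $f\colon\R^d\to\R^n$. We require that $R$ be invariant under
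unimodular affine transformations, and that
$R(f\circ\psi)=(\det d\psi_0)^pR(f)$ for local diffeomorphisms $\psi$
fixing $0$.

\begin{Proposition}\label{sharp}
Let $\br$ be the generic type, and let $A_0$ be a real Pl\"ucker vector
of a system which is not semistable.
\begin{enumerate}
\item[(i)] There is no algebraic volume for which $R$ is regular and
nonzero at the jet of the model $f_{A_0}$.
\item[(ii)] Suppose that a density is assigned to all nondegenerate
immersions of type $\br$ and to $f_{A_0}$. Suppose that it depends
continuously on a finite jet, and commutes with reparametrizations and
unimodular affine transformations. Then it vanishes on $f_{A_0}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Put $r=r_s$ and fix bases of $S^1,\dots,S^{s-1}$. Adjoining an
$r$-tuple $h\in(S^s)^r$ to them gives a map $\R^d\to\R^n$, and $f_{A_0}$
corresponds to some $h_0$. Suppose that $R$ is regular and nonzero
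there. It restricts to a rational function of $h$ which is invariant
under $SL_d\times SL_r$. Rescaling $y$ by $t>0$ has the same effect, up
to $SL_n(\R)$, as multiplying $h$ by $t^{Q/r}$. So this function is
homogeneous of positive degree.

Write it as $a/b$ in lowest terms. Since $SL_d\times SL_r$ has no
nontrivial characters, $a$ is an invariant polynomial. It is homogeneous
of positive degree, and $a(h_0)\neq0$. By the first fundamental theorem
for $SL_r$, it is a polynomial in the Pl\"ucker vector of $h$. By
complete reducibility, this polynomial on $V$ can be taken homogeneous
and $SL_d$-invariant. Then $A_0$ is semistable, a contradiction.

(ii) Let $\rho(A)|dy|$ be the density of $f_A$ at $0$. The function
$\rho$ is continuous. Since $f_A\circ g$ is a model with Pl\"ucker vector
$g^*A$, we have $\rho(g^*A)=|\det g|\rho(A)$ for $g\in GL_d(\R)$. Hence
$\rho/\Phi$ is a continuous function on the real semistable Pl\"ucker
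vectors, invariant under $SL_d(\R)$ and under positive scalars.

Let $\Sigma$ be the set of real Pl\"ucker vectors of norm one which have
minimal norm in their $SL_d(\R)$-orbits. It is compact, and by (G4) all
its elements are semistable. If $A$ is semistable, choose $A'$ of
minimal norm in the closure of $SL_d(\R)A$. Then $A'/|A'|\in\Sigma$, and
$\rho/\Phi$ has the same value there as at $A$. Thus
$|\rho|\leq c\,\Phi$ for a constant $c$. By Proposition \ref{generic}
(i), $A_0$ is a limit of semistable Pl\"ucker vectors. Since
$\Phi(A_0)=0$, we obtain $\rho(A_0)=0$. The model is homogeneous, so the
density vanishes everywhere on it.
\end{proof}

This proposition concerns conditions on the fundamental forms. Special
degenerate submanifolds may still be normalized by assuming that other
invariants do not vanish, and we do not treat that question.

\section{Appendix.}

\subsection{Proof of Proposition \ref{cartan}}
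Since the ranks are constant, the spaces $L^j_q$ form a smooth subbundle
of $M\times L$. Let $q\mapsto u_q$ be a local section of it, where
$j\geq1$. In coordinates, $\partial^\beta(u_q\circ f)(q)=0$ for
$|\beta|\leq j-1$. Differentiate this identity in $q$ along $v$, and let
$\dot u\in L$ be the derivative of $u_q$. We obtain
$$
\partial^\beta(\dot u\circ f)(q)=-\partial^\beta\partial_v(u_q\circ f)(q),
\qquad|\beta|\leq j-1.
$$
Thus $\dot u\in L^{j-1}_q$, and its term of degree $j-1$ is
$-\partial_vw$, where $w$ is the term of degree $j$ of $u_q\circ f$.
Hence $\partial_vW_j(q)\subset W_{j-1}(q)$. \qed

\subsection{Proof of Proposition \ref{generic}}
Put $r=r_s$ and $D=\dim S^s$. A system of generic type is just an
$r$-dimensional subspace $W_s\subset S^s$, so $\cH$ is a Grassmannian.

(i) Semistability is a Zariski open condition, so it suffices to find
one semistable complex subspace. Let $\zeta=e^{2\pi\sqrt{-1}/d}$. We span
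$W_s$ by some of the $d$ forms $\sum_i\zeta^{ik}y_i^s$, $0\leq k<d$,
together with a set of monomials which contains no pure power and is
invariant under cyclic permutation of the variables. Cyclic orbits have
at most $d$ elements, so every dimension $r$ can be obtained.

The chosen forms $w$ are mutually orthogonal, and therefore
$$
\langle YA,A\rangle/|A|^2=\sum_w\langle Yw,w\rangle/|w|^2.
$$
For $Y=y_i\partial_l$ with $i\neq l$, every term vanishes, because
$s\geq2$. For $Y=y_i\partial_i$, the sum is independent of $i$ by cyclic
symmetry. So (G3) applies.

(ii) We first show that the subspaces which are not stable have
codimension greater than $d$ in $\cH$. Let $W_s$ be such a subspace, and
take $\gamma$ as in (G4). Let $m_1<\dots<m_l$ be the weights of $\gamma$
on $S^s$, where $l\geq2$, and let $U_i$ be the sum of the weight spaces
of weight at least $m_i$. The lowest weight occurring in the Pl\"ucker
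vector is nonnegative, and the weights on $S^s$ have sum zero. That is,
\begin{align*}
m_1r+\sum_{i\geq2}(m_i-m_{i-1})\dim(W_s\cap U_i)&\geq0,\\
m_1D+\sum_{i\geq2}(m_i-m_{i-1})\dim U_i&=0.
\end{align*}
Hence some $U=U_i$ with $i\geq2$ satisfies
$\dim(W_s\cap U)\geq r\dim U/D$. Let $t$ be the codimension of $U$, and
put $t'=\min(t,D-t)\geq1$. The map $W_s\to S^s/U$ has rank at most
$k=\lfloor rt/D\rfloor$. For fixed $U$, this condition on $W_s$ has
codimension
\begin{equation}\label{schubert}
(r-k)(t-k)\geq\frac{r(D-r)}{D}\cdot\frac{t(D-t)}{D}
\geq\frac{\min(r,D-r)\,t'}{4}\geq2dt'.
\end{equation}

After a linear change of variables, $U$ is preserved by the Borel
subgroup which fixes the flag of the spaces
$\langle y_1,\dots,y_i\rangle$. Such subspaces are spanned by monomials,
so there are finitely many of them. If a monomial in $U$ involves $y_j$,
then $U$ contains $y_1^{s-1}y_i$ for all $i\leq j$, and so
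$j\leq\dim U$. It follows that $U$ is preserved by every element of
$GL_d(\C)$ which fixes the first $\min(d,\dim U)$ members of the flag.
The orbit of $U$ therefore has dimension at most $(d-1)\dim U$. The same
argument applies to the annihilator of $U$, so this dimension is at most
$(d-1)t'$. Subtracting it from \eqref{schubert}, we find that the
subspaces which are not stable have codimension at least $d+1$. The same
bound holds for the real ones in the real Grassmannian.

Apart from its value, the $s$-jet of a map at a point is a linear map
$\chi\colon(\R^n)^*\to\bigoplus_{j=1}^sS^j$. It has the generic type
exactly when $\chi$ is injective and its projection to
$\bigoplus_{j<s}S^j$ is surjective. These conditions fail in codimensions
$D-r+1$ and $r+1$, both greater than $d$. Where they hold, the map
$\chi\mapsto W_s=\operatorname{im}\chi\cap S^s$ is a submersion onto the
Grassmannian, since it is $GL(S^s)$-equivariant. The jets to be avoided
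thus form a closed set which is semialgebraic in each chart and has
codimension greater than $d$. Thom's jet transversality theorem
completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Bo} N. Bourbaki, {\em Groupes et alg\`ebres de Lie, Chapitre I},
Hermann, Paris, 1971.

\bibitem{BM} C. Burstin and W. Mayer, Die Geometrie zweifach ausgedehnter
Mannigfaltigkeiten $F_2$ im affinen $R_4$, Math. Z. {\bf 26} (1927).

\bibitem{DMM} B. Doubrov, Y. Machida and T. Morimoto, Extrinsic geometry
and linear differential equations, SIGMA {\bf 17} (2021), 061.

\bibitem{FO} M. Fels and P. J. Olver, Moving coframes II. Regularization
and theoretical foundations, Acta Appl. Math. {\bf 55} (1999).

\bibitem{FH} B. Fu and J.-M. Hwang, Euler-symmetric projective varieties,
Algebr. Geom. {\bf 7} (2020).

\bibitem{Gr1} P. T. Gressman, On the Oberlin affine curvature condition,
Duke Math. J. {\bf 168} (2019); arXiv:1709.01903.

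\bibitem{Gr2} P. T. Gressman, Generalized sublevel estimates for
form-valued functions and related results for Radon-like transforms,
arXiv:2407.18860.

\bibitem{GH} P. Griffiths and J. Harris, Algebraic geometry and local
differential geometry, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 12} (1979).

\bibitem{KN} H. Kamada and S. Nayatani, Quaternionic CR geometry,
Hokkaido Math. J. {\bf 42} (2013).

\bibitem{Ke} G. Kempf, Instability in invariant theory, Ann. of Math.
{\bf 108} (1978).

\bibitem{KeN} G. Kempf and L. Ness, The length of vectors in
representation spaces, Lecture Notes in Math. {\bf 732}, Springer, 1979.

\bibitem{Kl1} W. Klingenberg, Zur affinen Differentialgeometrie I, II,
Math. Z. {\bf 54} (1951).

\bibitem{Kl2} W. Klingenberg, \"Uber das Einspannungsproblem in der
projektiven und affinen Differentialgeometrie, Math. Z. {\bf 55} (1952).

\bibitem{Ma} Y. Matsushima, Espaces homog\`enes de Stein des groupes de
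Lie complexes, Nagoya Math. J. {\bf 16} (1960).

\bibitem{MN} C. Medori and M. Nacinovich, Levi--Tanaka algebras and
homogeneous CR manifolds, Compositio Math. {\bf 109} (1997).

\bibitem{Mo} G. D. Mostow, Fully reducible subgroups of algebraic groups,
Amer. J. Math. {\bf 78} (1956).

\bibitem{MFK} D. Mumford, J. Fogarty and F. Kirwan, {\em Geometric
Invariant Theory}, 3rd ed., Springer, 1994.

\bibitem{NS} K. Nomizu and T. Sasaki, {\em Affine Differential Geometry},
Cambridge Univ. Press, 1994.

\bibitem{NV} K. Nomizu and L. Vrancken, A new equiaffine theory for
surfaces in $\R^4$, Internat. J. Math. {\bf 4} (1993).

\bibitem{Os} N. M. Ostianu, On the geometry of a multidimensional surface
of projective space (Russian), Tr. Geom. Sem. {\bf 1} (1966).

\bibitem{Sh} P. I. Shveikin, Normal geometric objects of a surface in an
affine space (Russian), Tr. Geom. Sem. {\bf 1} (1966).

\bibitem{Wei} K. H. Weise, Der Ber\"uhrungstensor zweier Fl\"achen und die
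Affingeometrie der $F_p$ im $A_n$, I, II, Math. Z. {\bf 43} (1938),
{\bf 44} (1939).

\bibitem{Wie} M. Wiehe, A unimodularly invariant theory for immersions
into the affine space, Math. Z. {\bf 241} (2002).

\bibitem{Wil} S. Wilkinson, General affine differential geometry for low
codimension immersions, Math. Z. {\bf 197} (1988).

\end{thebibliography}

\end{document}
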